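\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\downarrow}

\begin{document}

\title{Principal ideals and a chain condition in dependent groups}
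\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaplan and Shelah that the Baldwin-Saxl
condition can fail for an indiscernible sequence of type definable groups in a
stable theory. The groups come from principal ideals of $\Cc[X,Y]$. A separate
argument shows that the example is strongly dependent, which answers a question
of theirs.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a chain condition for type definable groups,
conjectured by Wagner and refuted by Kaplan and Shelah \cite{KaSh}.

Theories are complete and first order, and $\C$ is a monster model of the theory
at hand. Parameter sets and models other than $\C$ are small.

\begin{defn}
A theory is \emph{stable} if there are no formula $\varphi(x,y)$ and tuples
$\langle a_i,b_i\mid i<\omega\rangle$ in $\C$ such that
$\varphi(a_i,b_j)\Leftrightarrow i<j$. It is \emph{dependent} if there are no
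formula $\varphi(x,y)$ and tuples
$\langle a_i,b_s\mid i<\omega,\ s\subseteq\omega\rangle$ such that
$\varphi(a_i,b_s)\Leftrightarrow i\in s$.
\end{defn}

Stable theories are dependent. The basic chain condition in this setting is the
following.

\begin{fact}
\cite{BaSxl} In a dependent theory, each uniformly definable family of subgroups
of a definable group has a bound $n<\omega$ such that every finite subfamily has
the same intersection as at most $n$ of its members.
\end{fact}

Kaplan, Scanlon and Wagner \cite{KaScWa} used it to show that infinite dependent
fields of positive characteristic are Artin-Schreier closed. Their argument would
extend to type definable fields in the presence of the next property.

\begin{defn}
A theory has \emph{Property A} if the following holds. Let $G$ be a type
definable group, $p(x,y)$ a partial type, and $\langle a_i\mid i<\omega\rangle$
an indiscernible sequence for which each $G_i=p(\C,a_i)$ is a subgroup of $G$.
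Then for some $n<\omega$, every finite $v\subseteq\omega$ has a subset $v'$ with
$|v'|\leq n$ and $\bigcap_{i\in v}G_i=\bigcap_{i\in v'}G_i$.
\end{defn}

Wagner conjectured that all dependent theories have Property A
\cite[Conjecture 1.15]{KaSh}. The intended consequence for fields was eventually
proved by Johnson \cite{Jo}, but the conjecture is false:

\begin{thm}\label{thm:main}
\cite[Section 4]{KaSh} There is a stable theory, in a countable language, which
does not have Property A.
\end{thm}

The only earlier proof known to us is the original one. It uses a product of
$\mathbb{F}_2$-vector spaces whose bases consist of finite sets, and nearly all
the work goes into stability. Kaplan and Shelah show that each finite reduct has
a unique resplendent model of size continuum, building the isomorphism along a
filtration by subspaces that need not be definable. They then invoke Shelah's
theorem that unstable theories have many resplendent models.

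In Section \ref{sec:example} we prove Theorem \ref{thm:main} with a different
example: a polynomial ring, with multiplication given only modulo the powers of a
maximal ideal. Its finite reducts are definable in an algebraically closed field,
so no analysis of its models is needed. We keep two ideas from \cite{KaSh}: a
separate formula defeats each bound $n$, and stability is checked on finite
reducts. Viewing a finite dimensional algebra inside its ground field is
classical; see \cite{ChRe} for the stability of commutative rings.

Property A does hold in strongly$^2$ dependent theories and in theories of
bounded dp-rank \cite[Corollary 2.8 and Lemma 3.10]{KaSh}. The example of Kaplan
and Shelah is not strongly dependent, and they ask whether strong dependence is
enough \cite[Question 1.17]{KaSh}. In Section \ref{sec:strong}, which is not
needed for Theorem \ref{thm:main}, we show that the new example settles this too.

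\begin{thm}\label{thm:strong}
There is a stable, strongly dependent theory which does not have Property A.
\end{thm}

\section{A counterexample}\label{sec:example}

Let $K$ be an algebraically closed field of infinite transcendence degree over
its prime field, for instance $\Cc$. Let $R=K[X,Y]$ and $\m=(X,Y)$.

The language consists of $+$ and a ternary relation symbol $S_n$ for each
$n\geq1$. Let $M$ be the additive group of $R$, with
\[
S_n(f,g,h)\iff fg-h\in\m^n,
\]
and let $T=\Th(M)$, so that we may assume $M\prec\C$. Put
\[
\varphi_n(x,y)=\exists z\,S_n(y,z,x),\qquad
p(x,y)=\{\varphi_n(x,y)\mid n\geq1\}.
\]
For every $a\in M$, the set $\varphi_n(M,a)=aR+\m^n$ is an additive subgroup.
This is a first order statement, so $p(\C,a)$ is a subgroup of $G=(\C,+)$ for
every $a\in\C$.

\begin{claim}\label{cla:product}
Let $t_0,\ldots,t_n\in K$ be distinct, and let $a_i=X-t_iY$. Then
$f=\prod_{i<n}a_i$ satisfies $p(x,a_i)$ for all $i<n$, but does not satisfy
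$\varphi_{n+1}(x,a_n)$.
\end{claim}

\begin{proof}
For $i<n$ we have $f\in a_iR$, which gives the first assertion. The substitution
$X\mapsto t_nY$ sends $a_nR+\m^{n+1}$ into $Y^{n+1}K[Y]$. It sends $f$ to
$Y^n\prod_{i<n}(t_n-t_i)$, which is not divisible by $Y^{n+1}$.
\end{proof}

For stability we use only the textbook fact that algebraically closed fields are
stable. (Over a countable subfield there are countably many $1$-types, one for
each minimal polynomial and one transcendental; see \cite{Ma}.)

\begin{prop}\label{prop:stable}
$T$ is stable.
\end{prop}

\begin{proof}
A formula mentions finitely many symbols, so it is enough to show that each reduct
$M_n=(R,+,S_1,\ldots,S_n)$ is isomorphic to a structure definable in the field
$K$.

Write $R=V\oplus\m^n$, where $V$ is the space of polynomials of degree less than
$n$. Taking coefficients identifies $V$ with $K^d$, where $d=n(n+1)/2$. The group
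$\m^n$ is a direct sum of countably many copies of $(K,+)$. As $K$ has infinite
dimension over its prime field, $\m^n$ has the same dimension, so
$(\m^n,+)\cong(K,+)$. This identifies $(R,+)$ with $(K^d\times K,+)$.

For $j\leq n$, the relation $S_j(f,g,h)$ says that $fg$ and $h$ have the same
coefficients in degrees less than $j$. This is a finite system of polynomial
equations in the first $d$ coordinates of $f$, $g$ and $h$, so it is definable
in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose algebraically independent elements $t_i\in K$ for $i<\omega$, and let
$a_i=X-t_iY$ and $G_i=p(\C,a_i)$. Any permutation of the $t_i$ extends to an
automorphism of $K$, which acts on coefficients as an automorphism of $M$. Hence
$\langle a_i\mid i<\omega\rangle$ is indiscernible. By Claim \ref{cla:product},
\[
\bigcap_{i\in v\setminus\{j\}}G_i\not\subseteq G_j
\qquad\text{for all finite }v\subseteq\omega\text{ and all }j\in v.
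\]
So no finite intersection of the $G_i$ equals a proper sub-intersection, and the
stable theory $T$ does not have Property A.
\end{proof}

\begin{rem}
The example in \cite{KaSh} has two more features. Its group has exponent $2$, and
the parameters can be any distinct elements of a fixed infinite definable set, in
any $\aleph_1$-saturated model \cite[Claim 4.1]{KaSh}. To get both here, take $K$
of characteristic $2$ and add a predicate $Q$ for $\{X-tY\mid t\in K\}$. For
$n\geq2$ this is an affine line in $K^d\times K$, so the proof of Proposition
\ref{prop:stable} still applies. If $b_0,\ldots,b_n\in Q$ are distinct, every
finite part of
\[
\bigcup_{i<n}p(x,b_i)\cup\{\neg\varphi_{n+1}(x,b_n)\}
\]
is realized. This holds in $M$ by Claim \ref{cla:product}, hence in all models.
In an $\aleph_1$-saturated model the whole type is therefore realized.
\end{rem}

\section{Strongly dependent theories}\label{sec:strong}

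In this section $K=\Cc$, and $M$ and $T$ are as above. We prove Theorem
\ref{thm:strong} by showing that $T$ is strongly dependent in the sense of
\cite{Sh863}.

\begin{defn}
A theory is \emph{strongly dependent} if, given mutually indiscernible sequences
$\langle I_i\mid i<\omega\rangle$ and a finite tuple $c$, some $I_i$ is
indiscernible over $c$.
\end{defn}

We use forking in stable theories, working in $\C^{\mathrm{eq}}$ and writing
$\ind$ for independence. The \emph{weight} $\wt(c/A)$ is the supremum of the sizes
of families $\langle b_i\mid i\in I\rangle$ for which there is $B\supseteq A$ such
that $c\ind_AB$, the $b_i$ are independent over $B$, and $c$ forks with each $b_i$
over $B$.

\begin{fact}\label{fac:weight}
The following hold for a stable theory.
\begin{enumerate}
\item \cite[Chapter 1]{Pi} Weight is unchanged by nonforking extension, and
$\wt(cd/A)\leq\wt(c/A)+\wt(d/Ac)$. An $r$-tuple from a $\emptyset$-definable
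strongly minimal set has weight at most $r$ over any set.
\item \cite[Corollary 2.13]{OnUs} The theory is strongly dependent iff all
complete types in finitely many variables have finite weight.
\end{enumerate}
\end{fact}

The reason that weight is finite in $T$ is the next lemma. Its proof removes terms
one at a time, in the manner of the division algorithm for power series. It uses
Dickson's lemma: a set of monomials in $X,Y$, none of which divides another, is
finite.

\begin{lem}\label{lem:finite}
Let $F_0\subseteq F$ be fields of characteristic $0$, and let $f\in F[[X,Y]]$.
There is a ring automorphism $\sigma$ of $F[[X,Y]]$, fixing $F_0[[X,Y]]$
pointwise, such that the coefficients of $\sigma(f)$ generate an extension of
$F_0$ of finite transcendence degree.
\end{lem}

\begin{proof}
List the monomials as $\mu_0<\mu_1<\cdots$, first by degree and then
lexicographically. This order is compatible with multiplication. Call a monomial
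\emph{new} for a series if its coefficient is transcendental over the field
generated by $F_0$ and the earlier coefficients.

Starting with $f_0=f$, we choose automorphisms $\sigma_i$ fixing $F_0[[X,Y]]$, and
put $f_{i+1}=\sigma_i(f_i)$, so that:
\begin{enumerate}
\item $f_{i+1}$ and $f_i$ have the same coefficients before $\mu_i$.
\item If a proper divisor of $\mu_i$ is new for $f_i$, then the coefficient of
$\mu_i$ in $f_{i+1}$ is $0$.
\end{enumerate}
If there is no such divisor, let $\sigma_i=\id$. Otherwise write $\mu_i=\mu\rho$,
with $\mu$ new for $f_i$ and $\rho\neq1$. Let $\alpha$ and $\beta$ be the
coefficients of $\mu$ and $\mu_i$ in $f_i$. Since $\mu$ is new and the
characteristic is $0$, there is a derivation $D$ of $F$ with $D\alpha=-\beta$ that
vanishes on $F_0$ and on the coefficients before $\mu$. Let $D$ act on series
coefficientwise, and put
\[
\sigma_i=\exp(\rho D)=\sum_{j\geq0}\frac{\rho^jD^j}{j!}.
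\]
This is a ring automorphism fixing $F_0[[X,Y]]$, with inverse $\exp(-\rho D)$.
For $j\geq1$ the series $D^jf_i$ has no terms before $\mu$, and the coefficient of
$\mu$ in $Df_i$ is $-\beta$. Thus
\[
\sigma_i(f_i)=f_i-\beta\mu_i+(\text{terms after }\mu_i),
\]
which gives (1) and (2).

By (1), the $f_i$ converge to a series $g$ that agrees with $f_i$ before $\mu_i$.
By (2), no new monomial of $g$ divides another. So $g$ has finitely many new
monomials, and its coefficients have finite transcendence degree over $F_0$.

Every monomial $\mu$ used in the construction belongs to this finite set. Hence,
for each $n$, only finitely many steps have $\deg\rho<n$, and all the other
$\sigma_i$ are the identity modulo $(X,Y)^n$. The compositions
$\sigma_i\circ\cdots\circ\sigma_0$ therefore stabilize on each quotient
$F[[X,Y]]/(X,Y)^n$. Their limit is an automorphism $\sigma$ fixing $F_0[[X,Y]]$,
and $\sigma(f)=g$.
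\end{proof}

To apply the lemma we attach a power series ring to each $N$ with
$M\preceq N\preceq\C$. Let $\m_n(N)$ be the subgroup defined by $S_n(0,0,x)$. The
relation $S_n$ makes $N/\m_n(N)$ a ring. Put
\[
k(N)=N/\m_1(N),\qquad\widehat N=\varprojlim_n N/\m_n(N).
\]
Then $k(N)$ is an algebraically closed field of characteristic $0$. The sort $k$
is strongly minimal, because the proof of Proposition \ref{prop:stable} identifies
it with $K$ in every finite reduct.

The following first order properties pass from $M$ to $N$. The ring $N/\m_n(N)$ is
a local $\Qq$-algebra whose maximal ideal is generated by $X$ and $Y$. For
$1\leq j\leq n$, the $j$-th power of this ideal is $\m_j(N)/\m_n(N)$. The
monomials of degree $j$ form a basis of $\m_j(N)/\m_{j+1}(N)$ over $k(N)$. So
$\widehat N$ is a complete local $\Qq$-algebra with residue field $k(N)$.

A \emph{coefficient field} is a subfield that maps onto the residue field. As in
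Cohen's structure theorem \cite{Co}, we have:
\begin{itemize}
\item[$(\star)$] Every subfield of $\widehat N$ is contained in a coefficient
field, and $\widehat N=F[[X,Y]]$ for every coefficient field $F$.
\end{itemize}
Indeed, a maximal subfield maps onto $k(N)$: a residue transcendental over it
could be adjoined using any lift, and an algebraic one using Hensel's lemma. The
natural map $F[[X,Y]]\to\widehat N$ is bijective on each graded piece, hence
bijective.

We regard $\widehat N$ as a subring of $\widehat\C$. The natural map
$\pi:\C\to\widehat\C$ is $\Qq$-linear, and it is onto by saturation. The relation
$S_n(x,y,z)$ holds iff $\pi(x)\pi(y)-\pi(z)$ lies in the $n$-th power of the
maximal ideal. Consequently, a $\Qq$-linear bijection of $\C$ that induces a ring
automorphism of $\widehat\C$ is an automorphism of $\C$.

\begin{lem}\label{lem:lift}
Suppose $M\preceq N\prec\C$ and $c,c'\in\C\setminus N$. If a ring automorphism
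$\sigma$ of $\widehat\C$ fixes $\widehat N$ pointwise and sends $\pi(c)$ to
$\pi(c')$, then $\tp(c/N)=\tp(c'/N)$.
\end{lem}

\begin{proof}
A $\Qq$-linear section of $\pi$ identifies $\C$ with $\widehat\C\oplus\ker\pi$.
Then $\sigma\oplus\id$ is an automorphism of $\C$ fixing $N$, so we may assume
$\pi(c)=\pi(c')$. Choose a linear map $\lambda:\C\to\Qq$ that vanishes on $N$,
with $\lambda(c)=1$ and $\lambda(c')\neq0$. The linear map
$x\mapsto x+\lambda(x)(c'-c)$ is bijective, since $1+\lambda(c'-c)\neq0$. It
induces the identity on $\widehat\C$, fixes $N$, and sends $c$ to $c'$.
\end{proof}

\begin{lem}\label{lem:dominate}
Suppose $M\preceq N\prec\C$ and $c\in\C\setminus N$. There is a finite tuple $u$
from $k(\C)$ such that for every $B\supseteq N$, if $u\ind_NB$ and
$c\notin\acl(B)$, then $c\ind_NB$.
\end{lem}

\begin{proof}
Take a coefficient field $F_0$ of $\widehat N$ and extend it to one of
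$\widehat\C$. Apply Lemma \ref{lem:finite} to $\pi(c)$, and pull the resulting
extension of $F_0$ back along $\sigma$. This gives a field $E$ with
$F_0\subseteq E\subseteq\widehat\C$, of finite transcendence degree over $F_0$,
such that $\pi(c)\in E[[X,Y]]$. Let $u$ be the tuple of residues of a
transcendence basis of $E$ over $F_0$.

Given $B$ as in the statement, choose a model $N'$ containing $B$ with
$N'\ind_Bcu$. Then $c\notin N'$ and $u\ind_NN'$. Choose $\tau\in\Aut(\C/N)$ with
$\tau(c)\tau(u)\ind_NN'$; in particular $\tau(c)\notin N'$. It is enough to show
that $\tp(c/N')=\tp(\tau(c)/N')$. We write $\tau$ also for the induced
automorphism of $\widehat\C$, which fixes $\widehat N$.

Let $F'\supseteq F_0$ be a coefficient field of $\widehat{N'}$. The tuple $u$ is
algebraically independent over $k(N)$. It remains so over $k(N')$, because
$\tp(u/N')$ is an heir of $\tp(u/N)$. As $k(N)$ is algebraically closed, it
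follows that $k(N')$ and the residue image of $E$ are linearly disjoint over
$k(N)$. In other words, the composition
\[
F'\otimes_{F_0}E\longrightarrow\widehat\C\longrightarrow k(\C)
\]
is injective. So $F'\otimes_{F_0}E$ is a domain whose nonzero elements become
units in $\widehat\C$, and its fraction field is identified with a subfield $F'E$
of $\widehat\C$. The same reasoning applies to $\tau(u)$ and $\tau(E)$. We obtain
a field isomorphism $F'E\to F'\tau(E)$ that is the identity on $F'$ and agrees
with $\tau$ on $E$.

By $(\star)$, these two small fields lie in coefficient fields $F_1$ and $F_2$ of
$\widehat\C$. Both $F_1$ and $F_2$ are algebraically closed, of transcendence
degree $|k(\C)|$ over the respective subfields, so the isomorphism extends to
$F_1\to F_2$. Applying it to coefficients gives a ring automorphism
\[
\widehat\C=F_1[[X,Y]]\longrightarrow F_2[[X,Y]]=\widehat\C.
\]
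It fixes $\widehat{N'}=F'[[X,Y]]$ and agrees with $\tau$ on $E[[X,Y]]$, so it
sends $\pi(c)$ to $\pi(\tau(c))$. Now apply Lemma \ref{lem:lift} over $N'$.
\end{proof}

\begin{prop}\label{prop:strong}
$T$ is strongly dependent.
\end{prop}

\begin{proof}
By Fact \ref{fac:weight}, it is enough to show that $\wt(c/N)$ is finite when $c$
is a single element and $M\preceq N\prec\C$. We may assume $c\notin N$. Let $u$ be
given by Lemma \ref{lem:dominate}, and let $r$ be its length.

Suppose $B\supseteq N$, $c\ind_NB$, and $\langle b_i\mid i\in I\rangle$ is
independent over $B$. After moving $B$ and the $b_i$ by an automorphism over $Nc$,
we may assume $u\ind_{Nc}B$, so that $cu\ind_NB$. Since $\wt(u/N)\leq r$, we have
$u\ind_NBb_i$ for all but at most $r$ indices $i$. Since $c\notin\acl(B)$ and the
$b_i$ are independent over $B$, we have $c\in\acl(Bb_i)$ for at most one $i$. For
every remaining $i$, Lemma \ref{lem:dominate} gives $c\ind_NBb_i$, and hence
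$c\ind_Bb_i$. Thus $\wt(c/N)\leq r+1$.
\end{proof}

Together with Section \ref{sec:example}, this proves Theorem \ref{thm:strong}.

\begin{note}
By the positive results of \cite{KaSh} recalled in the introduction, $T$ is not
strongly$^2$ dependent and does not have bounded dp-rank. Proposition
\ref{prop:strong} shows that neither of these two sufficient conditions for
Property A can be weakened to strong dependence, even for stable theories.
\end{note}

\end{document}
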